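# Random attractors for the two-dimensional Navier–Stokes equations with nonlinear multiplicative white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the 2D Navier–Stokes equations on an arbitrary bounded domain, with an arbitrary force and Itô noise $G(u)\,dW$, where $G$ is bounded and Lipschitz. Under two conditions that restrict $G$ only at high frequencies and at high energies, we construct a compact random attractor that attracts all bounded sets pathwise. Its box-counting dimension is at most linear in the Grashof number. If $G$ is of class $C^{1,\alpha}$, the equations also generate a continuous random dynamical system. Following Vorotnikov, we build the attractor from sets of trajectories, before any flow is known to exist.

## 1. Introduction

### 1.1 The problem and previous results

Consider
$$du+(Au+B(u,u))\,dt=f\,dt+G(u)\,dW \tag{1}$$
on a bounded open set $D\subset\mathbb R^2$, with no-slip boundary conditions. It is a long-standing problem whether (1) has a pathwise random attractor when $G$ is nonlinear. An Itô solution is defined only outside a null set that depends on the initial datum, and Kolmogorov's continuity theorem does not apply to an infinite-dimensional set of data [DZ, §9.1.2]. So it is not even clear that the image of a ball is almost surely bounded.

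The best previous results known to me are the following.

* **Special noise.** For additive or scalar linear noise, a change of variables turns (1) into a random PDE. This gives random attractors [CF, GLS] and dimension bounds [D]. Capiński and Cutland [CC2] obtained a flow and an attractor for a special class of multiplicative noise on the torus.
* **Lipschitz $G$.** Only substitutes were available: attractors for the laws [CC1], and weak attractors in $L^2(\Omega;H)$ [W]. See [Z] for recent versions. They do not describe individual realizations of the noise.
* **Coloured noise.** Pathwise attractors with nonlinear coefficients are known when the white noise is replaced by coloured noise, for example in [YYM].
* **Other equations.** Rough paths and regularity structures give flows or attractors for semilinear parabolic equations with smooth noise coefficients. See [NS], the Allen–Cahn flow with a $C_b^5$ coefficient in [EW], and the attractors with a $C_b^3$ coefficient in [BG]. These results do not cover (1).

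### 1.2 Setting

By scaling, we take the viscosity and the area of $D$ to be $1$. Let $V\subset H\subset V^*$ be the usual spaces of divergence-free fields, with norms $\|u\|=\|\nabla u\|_{L^2}$, $|u|$ and $\|u\|_*$. Let $f\in V^*$. In these units $\|f\|_*$ is the Grashof number.

Let $W$ be a two-sided Wiener process in a separable Hilbert space $U$, whose covariance has trace at most $1$. We use the canonical space $(\Omega,\mathbb P)$, the Wiener shifts $\theta_t$, and the completed filtration $\mathcal F_t$ generated by past increments. The norm of $U$ and operator norms are also written $|\cdot|$.

Let $\varepsilon\in(0,\frac12]$ be an absolute constant, fixed in the proof. We assume that $G:H\to\mathcal L(U,H)$ satisfies the following for some $M\ge1$, which may be arbitrarily large.

**(G1)** $|G(u)|\le M$ and $|G(u)-G(v)|\le\varepsilon|u-v|+M\|u-v\|_*$.

**(G2)** There is an $M$-Lipschitz map $\psi_0:H\to U$ such that $|G(u)^*u-\psi_0(u)|\le\varepsilon|u|+M$.

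Here are two examples. In both, $G_0\in\mathcal L(U,H)$ is arbitrary and $\psi_0(u)=G_0^*u$.

1. *Nonlinear noise of any strength.* Let $G_1$ be bounded and Lipschitz for $\|\cdot\|_*$, with any constants. It may, for instance, depend on finitely many modes or on a smoothed velocity. If $\vartheta$ is a smooth cutoff function, then $G(u)=G_0+\vartheta(|u|/R)G_1(u)$ qualifies for every large $R$.
2. *Pointwise noise.* Let $\sigma(x,y)\in\mathcal L(U,\mathbb R^2)$ have norm and Lipschitz constant in $y$ at most $\varepsilon$. Then $G_0$ plus the Leray projection of $\sigma(x,u(x))$ qualifies.

### 1.3 Results

Fix a countable dense set $H_0\subset H$, and put $\mathcal C=C([0,\infty);H)$. Let $u^x:\Omega\to\mathcal C$ be a Borel version of the solution started from $x$ at time $0$.

Let $\Gamma(\omega)$ be the smallest closed subset of $\mathbb R\times\mathcal C$ that contains $(s,u^x(\theta_s\omega))$ for every $x\in H_0$ and Lebesgue-almost every $s$. The *trajectories* starting at time $s$ are the elements of
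$$\mathcal H_s(\omega)=\{u(\cdot-s):(s,u)\in\Gamma(\omega)\}.$$
By construction, $\mathcal H_s(\omega)$ is the time translate of $\mathcal H_0(\theta_s\omega)$, for all $s$ and $\omega$. Every Itô solution is almost surely a trajectory, and every trajectory is a limit of Itô solutions (Lemma 3).

A function $r\ge0$ is *tempered* if $e^{\gamma s}r(s)\to0$ as $s\to-\infty$, for every $\gamma>0$. Throughout, $C$ and $c$ are absolute constants, independent of $\varepsilon$. Constants $C_*$ and $c_*$ may depend on $M$, $\varepsilon$ and $D$, but not on $f$.

**Theorem 1.** *Assume (G1) and (G2). There are an $\mathcal F_0$-measurable random set $\mathcal A$ and a shift-invariant set $\Omega_0$ of full measure such that the following hold for $\omega\in\Omega_0$.*

1. *For every $s\in\mathbb R$ and $x\in H$, some $u\in\mathcal H_s(\omega)$ has $u(s)=x$.*
2. *The set $\mathcal A(\omega)\subset H$ is nonempty and compact, and $s\mapsto\sup_{x\in\mathcal A(\theta_s\omega)}|x|$ is tempered. For every tempered $r$,*
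$$\lim_{s\to-\infty}\ \sup\{\operatorname{dist}(u(0),\mathcal A(\omega)):u\in\mathcal H_s(\omega),\ |u(s)|\le r(s)\}=0 .$$
*It is the smallest closed set with this attraction property.*
3. *There is a cocycle of Hölder continuous surjections $\varphi(t,\omega):\mathcal A(\omega)\to\mathcal A(\theta_t\omega)$, $t\ge0$. For every $\mathcal F_0$-measurable $\xi\in\mathcal A$, the process $\varphi(t)\xi$ is almost surely the Itô solution started from $\xi$.*
4. *The upper box-counting dimension of $\mathcal A(\omega)$ is at most $C\|f\|_*+C_*$.*

The dependence on $f$ in part 4 is that of the classical deterministic bound [T, Ch. VI].

**Theorem 2.** *Assume also that $G$ is Fréchet differentiable and that $DG$ is $\alpha$-Hölder on bounded sets, for some $\alpha\in(0,1]$. Then $\Omega_0$ can be chosen so that the trajectory in part 1 is unique. The trajectories form a continuous random dynamical system on $H$, with the perfect cocycle property, and $\mathcal A$ is its global random attractor in the usual sense.*

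I do not treat unbounded $G$. For merely Lipschitz $G$, I do not claim uniqueness of trajectories from all initial data simultaneously. Theorem 1 does not need it.

### 1.4 Method

Vorotnikov [V] showed, for the deterministic 3D equations, that a minimal pullback attractor requires no solution operator. It is enough to have a set of trajectories for each initial time, together with a compact absorbing family. His work develops the trajectory attractors of Sell, Chepyzhov–Vishik and Flandoli–Schmalfuss. There the idea bypasses non-uniqueness of weak solutions. Here it bypasses the missing stochastic flow.

We then need one energy inequality valid for all trajectories at once. To get it, we show that all solutions of energy at most of order $h$ are closely tracked by only $e^{Ch}$ adapted processes. The construction combines several known ideas:

* feedback coupling through Girsanov's theorem (see [GMR]);
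* the Ruelle–Lieb use of spectral inequalities [L];
* a variable precision, as in quantized control [BL];
* Shannon's random coding.

Chaining (compare [S]) then controls all the stochastic integrals simultaneously.

## 2. Preliminaries

Write
$$[u]_{s,t}^2=\sup_{[s,t]}|u|^2+\int_s^t\|u\|^2 .$$
Let $P_n$ be the projection onto the span $H_n$ of the first $n$ Stokes eigenfunctions. We use four standard facts.

**(F1)** We have $\langle B(u,v),v\rangle=0$, $\|B(u,v)\|_*\le\|u\|_{L^4}\|v\|_{L^4}$ and $\|u\|_{L^4}^2\le C|u|\|u\|$. The Faber–Krahn inequality gives $\|u\|^2\ge18|u|^2$.

**(F2)** (Lieb–Thirring; [T, Appendix].) If $e_1,\dots,e_k\in V$ are orthonormal in $H$, then $\int_D(\sum_i|e_i(x)|^2)^2dx\le C\sum_i\|e_i\|^2$.

**(F3)** Each $\mathcal F_s$-measurable datum gives a unique solution of (1), with $[u]_{s,t}<\infty$, and Itô's formula holds for $|u|^2$ (see [CM]). In the norm $[\cdot]_{s,t}$, solutions depend continuously in probability on the datum, and the Galerkin approximations $u_n$ converge in probability.

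The last two statements follow from Itô's formula for $|u-u'|^2$ and $|P_nu-u_n|^2$, with the weight $\exp(-C_*\int(1+\|u\|^2))$. The Galerkin remainder tends to zero because $P_nu\to u$ in $L^4_tL^4_x$.

**(F4)** A real continuous local martingale starting at $0$ satisfies
$$\mathbb P\big(\sup_t(\mathcal M_t-\tfrac\gamma2\langle\mathcal M\rangle_t)>x\big)\le e^{-\gamma x}.$$
A Hilbert-space-valued one satisfies
$$\mathbb P(\exists t:\ |\mathcal M_t|>x,\ \langle\mathcal M\rangle_t\le y)\le2e^{-x^2/2y},$$
by Itô's formula for $\cosh(\gamma|\mathcal M|)$. Note that $\langle\int\Phi\,dW\rangle\le\int|\Phi|^2$.

Put $\lambda=M/\varepsilon$. By (G1), $G$ is $\lambda$-Lipschitz. Choose $d$ such that $M\|(I-P_d)w\|_*\le\varepsilon|w|$ for all $w$. Then, with $w=u-v$,
$$|G(u)-G(v)|^2\le8\varepsilon^2\min\{\lambda^2,\ |w|^2+\lambda^2|P_dw|^2\}. \tag{2}$$

Let $\mathcal S$ be the countable family of solutions $u$ started at a rational time $s_u$ from a point of $H_0$.

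**Lemma 3.** *A solution with an $\mathcal F_s$-measurable datum belongs almost surely to $\mathcal H_s$. Almost surely, $\Gamma$ is the closure of $\{(s_u,u(s_u+\cdot)):u\in\mathcal S\}$, and the restriction of any trajectory to a later half-line is a trajectory.*

*Proof.* For $x\in H_0$, the probability that $(s,u^x\circ\theta_s)\in\Gamma$ does not depend on $s$. By Fubini's theorem it equals $1$. For a general datum, approximate by $H_0$-valued $\mathcal F_s$-measurable data and use (F3).

The map $s\mapsto u^x\circ\theta_s$ is continuous in probability. So for each $s$, the point $(s,u^x\circ\theta_s)$ lies almost surely in the stated closure. Fubini's theorem shows that this closure contains $\Gamma$.

The restriction property holds for members of $\mathcal S$ at rational times, by the first assertion. It extends by closure. ∎

## 3. Tracking by a finite family

Fix $n\ge d$. No estimate in this section depends on $n$. Put $F(u)=P_n(f-Au-B(u,u))$ on $H_n$.

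For $v\in H_n$ and $\mu\ge0$, let $S$ be the symmetric operator on $H_n$ with
$$(Sw,w)=\mu|w|^2-\tfrac12\|w\|^2-\langle B(w,v),w\rangle .$$
Let $S_+$ be its positive part, and put $\Lambda(v,\mu)=S_++n^{-1}I$. For $w=u-v$, (F1) gives
$$(F(u)-F(v),w)\le-\tfrac12\|w\|^2-\mu|w|^2+(\Lambda(v,\mu)w,w). \tag{3}$$

Let $e_i$ be orthonormal eigenvectors for the positive eigenvalues of $S$, and put $\rho(x)=\sum|e_i(x)|^2$. By (F2),
$$\operatorname{Tr}S_+\le\int_D\big((\mu+|\nabla v|)\rho-c\rho^2\big)\le C(\mu^2+\|v\|^2).$$
Hence there is an absolute $C_0\ge1$ such that, for all real $m$,
$$\operatorname{Tr}\Lambda(u-w,|m|+2\lambda^2)\le C_0(\lambda^4+m^2+\|u\|^2+\|w\|^2). \tag{4}$$
Set $C_1=320C_0+2$ and $\kappa=10^{-4}/C_0$.

Enlarge the probability space by countably many independent auxiliary Brownian motions. A *quasi-solution* is a continuous adapted $H_n$-valued process satisfying
$$du=F(u)\,dt+P_nG(u)\,dW+\sigma\,dZ,$$
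where $Z$ is an auxiliary standard Brownian motion in $H_n$. Its *defect* is $\mathsf d_{s,t}(u)=\int_s^t|\sigma|_{HS}^2$.

Call a triple $(\tau,\ell,T)$ of positive numbers *admissible* if $h:=\ell^2/\tau$ satisfies
$$\min(h,\ell)\ge c_*(1+T),\qquad h\le e^{\ell/4}.$$

**Lemma 4.** *Let $\varepsilon$ be small enough, and then $c_*$ large enough. For every admissible triple and every $a\in\mathbb R$, there is a family $\mathcal V$ of at most $e^{C_1h}$ quasi-solutions on $[a,a+T]$ with the following property.*

*Let $u$ be a quasi-solution constructed without the auxiliary motions used by $\mathcal V$. With probability at least $1-e^{-(128C_1+1)h}$, some $v\in\mathcal V$ satisfies, for all $t\in[a+\tau,a+T]$,*
$$[u]_{a,t}^2<h\ \text{ and }\ \mathsf d_{a,t}(u)<e^{-4\ell}\quad\Longrightarrow\quad[u-v]_{a+\tau,t}^2+\mathsf d_{a+\tau,t}(v)<e^{-\ell/2}. \tag{5}$$

*Proof.* Take $a=0$.

**Step 1: the family.** Let $(Z,\beta)$ be a fresh Brownian motion in $H_n\times\mathbb R$. Put
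$$x_*=\frac{\ell}{\kappa\tau},\qquad z=\lambda\beta,\qquad m=\frac{2\ell-z}{\tau},\qquad p=2C_0+e^z,$$
$$\Lambda=\Lambda(v,|m|+2\lambda^2)+\lambda^2x_*P_d .$$
Let $v$ solve
$$dv=F(v)\,dt+P_nG(v)\,dW+p^{-1/2}\Lambda^{1/2}dZ,\qquad v(0)=0 .$$
The coefficients are locally Lipschitz in $(v,z)$. The drift of $|v|^2$ is at most a constant times $1+z^2+|v|^2$. So there is a unique global strong solution.

Let $\mathcal V$ consist of $\lfloor e^{C_1h}\rfloor$ such processes, with the same $W$ and independent copies of $(Z,\beta)$. This family does not depend on $u$. We first study one copy.

**Step 2: a change of measure.** Let $\sigma\,dZ^u$ be the auxiliary term in the equation for $u$, and put $w=u-v$. Define
$$X=e^z|w|^2,\qquad Y=p|w|^2,\qquad q=p(\Lambda w,w),\qquad \chi=\kappa X+\lambda^2(X-x_*)_+,$$
$$\Psi=Y+2C_0\tau m^2,\qquad \mathcal D=\tfrac12p\|w\|^2+\lambda^2Y+2q+\tfrac12\chi X+m^2 .$$
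The definition of $\chi$ gives
$$\kappa X\le\chi\le2\lambda^2X,\qquad \chi\le\sqrt{\kappa\chi X}+\chi X/x_* . \tag{6}$$

Let $\zeta$ be the first time at which the hypothesis of (5) fails, capped at $T$. If $\zeta=0$, then (5) is vacuous. Let $\zeta'$ be the first time at which
$$z\notin(-\ell,3\ell)\qquad\text{or}\qquad\Psi+\tfrac12\int_0^t\mathcal D\ge20C_0h,$$
capped at $\zeta$. Consider the control
$$\xi=\big(2p^{1/2}\Lambda^{1/2}w,\ (m-\chi)/\lambda\big)\mathbf 1_{t<\zeta'} .$$
By (6), $|\xi|^2\le8\mathcal D$, so $\int|\xi|^2\le320C_0h$. Let $\mathcal E$ be the stochastic exponential of $\int\xi\cdot d(Z,\beta)$, and put $\tilde{\mathbb P}=\mathcal E\,\mathbb P$.

Let $\mathcal G$ be generated by the entire paths of $W$ and of the auxiliary motions not used by $\mathcal V$. The pair $(Z,\beta)$ remains a Brownian motion when $\mathcal G$ is added to the filtration at time $0$. Therefore
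$$\mathbb E[\mathcal E\mid\mathcal G]=1,\qquad \mathbb E[\mathcal E^2\mid\mathcal G]\le e^{320C_0h}. \tag{7}$$

Under $\tilde{\mathbb P}$, the process $(\tilde Z,\tilde\beta)=(Z,\beta)-\int\xi\,dt$ is a Brownian motion in both filtrations. The processes $W$ and $Z^u$ remain Wiener processes in the original one. Before $\zeta'$, the equation for $v$ acquires the drift $2\Lambda w$, and
$$dz=(m-\chi)\,dt+\lambda\,d\tilde\beta . \tag{8}$$

**Step 3: a Lyapunov inequality.** Work under $\tilde{\mathbb P}$, before $\zeta'$. By Itô's formula and (3), the drift of $Y$ is at most
$$-p\|w\|^2-2(|m|+2\lambda^2)Y-2q+\lambda^2Y+p|\sigma|_{HS}^2+\operatorname{Tr}\Lambda+(m-\chi+\tfrac12\lambda^2)X .$$
Since $X\le Y$, this is at most
$$-p\|w\|^2-\lambda^2Y-2q-\chi X+p|\sigma|_{HS}^2+\operatorname{Tr}\Lambda .$$
By (6) and $|m|\le3\ell/\tau$, the drift of $\tau m^2$ is
$$-2m^2+2m\chi+\lambda^2/\tau\le-m^2+7\kappa\chi X+\lambda^2/\tau .$$
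Combining these bounds with (4) and $p\ge2C_0$, we get
$$d\Psi+\mathcal D\,dt\le\big[C_0\|u\|^2+p|\sigma|_{HS}^2+C_*(1+\ell/\tau)\big]dt+d\mathcal M_1+d\mathcal M_2+d\mathcal M_3, \tag{9}$$
where
$$d\mathcal M_1=2p\,(w,(G(u)-G(v))\,dW),\qquad d\mathcal M_2=2p\,(w,\sigma\,dZ^u),$$
$$d\mathcal M_3=-2p^{1/2}(\Lambda^{1/2}w,d\tilde Z)+\lambda(X-4C_0m)\,d\tilde\beta .$$
We stop these martingales at $\zeta'$. If $\zeta>0$, then $\Psi(0)\le11C_0h$. By admissibility, the integral of the bracket in (9) is at most $3C_0h$.

By (2),
$$d\langle\mathcal M_1\rangle\le C\varepsilon^2\big(\lambda^2Y+X^2+\lambda^2Xe^z|P_dw|^2\big)dt .$$
The last term in parentheses is at most $2q$ if $X\le2x_*$. Otherwise it is at most $\lambda^2X^2\le2\chi X$. Using (6) again, we obtain
$$d\langle\mathcal M_1\rangle\le C\varepsilon^2\mathcal D\,dt,\qquad \langle\mathcal M_2\rangle\le Che^{-\ell},\qquad d\langle\mathcal M_3\rangle\le C_*\mathcal D\,dt . \tag{10}$$

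**Step 4: success under $\tilde{\mathbb P}$.** Define
$$E_1=\Big\{\sup\big(\mathcal M_1-\tfrac14\textstyle\int\mathcal D\big)\le h,\ \ \sup\mathcal M_2\le h\Big\},$$
$$E_2=\Big\{\sup\big(\mathcal M_3-\tfrac14\textstyle\int\mathcal D\big)\le h,\ \ \sup_{[0,T]}|\tilde\beta|\le\ell/(16\lambda)\Big\}.$$
By (10) and (F4) in the original filtration,
$$\tilde{\mathbb P}(E_1^c)\le e^{-ch/\varepsilon^2}+2e^{-che^\ell}=:\delta_0 .$$
By (F4) in the enlarged filtration, $\tilde{\mathbb P}(E_2\mid\mathcal G)\ge3/4$ when $c_*$ is large.

Suppose that $E_1\cap E_2$ occurs and $\zeta>0$. Then (9) gives $\Psi+\frac12\int\mathcal D\le17C_0h$ up to time $\zeta'$. In particular $\int\chi X\le80C_0h$. Solving (8) as a linear equation in $z$, and using (6), we find
$$|z_t-2\ell(1-e^{-t/\tau})|\le\sqrt{\tau/2}\,\sqrt{80\kappa C_0h}+\frac{80C_0h}{x_*}+2\lambda\sup|\tilde\beta|\le\frac\ell4 .$$
So neither stopping condition is met, and $\zeta'=\zeta$. Moreover $z\ge\ell$ on $[\tau,\zeta]$, because $2(1-e^{-1})>5/4$.

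Thus $p\ge e^\ell$ on $[\tau,\zeta]$. The bounds on $\Psi$ and $\int\mathcal D$, together with (4), give
$$[w]_{\tau,t}^2+\int_\tau^tp^{-1}\operatorname{Tr}\Lambda\le Che^{-\ell}<e^{-\ell/2}\qquad(\tau\le t\le\zeta).$$
So the event $E$ that (5) holds contains $E_1\cap E_2$.

**Step 5: return to $\mathbb P$.** The two measures agree on $\mathcal G$. By Markov's inequality, $\tilde{\mathbb P}(E\mid\mathcal G)\ge\frac12$ outside a $\mathcal G$-event of probability at most $4\delta_0$. Outside that event, (7) and the Cauchy–Schwarz inequality give
$$\mathbb P(E\mid\mathcal G)\ge\tfrac14e^{-320C_0h}.$$
The members of $\mathcal V$ are conditionally independent given $\mathcal G$. So the probability that all of them fail is at most $4\delta_0+\exp(-e^h/4)$. This is at most $e^{-(128C_1+1)h}$ for a small absolute $\varepsilon$ and a large $c_*$. ∎

## 4. Estimates uniform over all solutions

Fix $a\in\mathbb R$ and an admissible triple with $T>2\tau$. Put $b=a+2\tau$. Call $u\in\mathcal S$ *good up to $t$* if $s_u\le a$ and $[u]_{a,t}^2\le h/9$.

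**Proposition 5.**

(a) *With probability at least $1-Ce^{-h}$, the solutions that are good up to $a+T$ can be covered by $e^{C_1h}$ balls of radius $6e^{-\ell/4}$ in $C([b,a+T];H)$.*

(b) *Let $\Phi_t(u,u')$ be a bounded measurable functional of two paths on $[b,t]$, with values in $\mathcal L(U,H)$ or $\mathcal L(U,\mathbb R)$. Suppose that it is $e^{\ell/8}$-Lipschitz for the uniform norm. With probability at least $1-Ce^{-h}$, for all $t\in[b,a+T]$ and all $u,u'$ good up to $t$,*
$$\int_b^t|\Phi(u,u')|^2\le1\quad\Longrightarrow\quad\Big|\int_b^t\Phi(u,u')\,dW\Big|\le C\sqrt h .$$

*Proof.* For (a), we bound the size of subsets with mutual distances greater than $6e^{-\ell/4}$. Each failure event is then an increasing union over finite subfamilies of $\mathcal S$. So it suffices to treat one finite subfamily, with constants independent of its size.

Let $u_n$ be the Galerkin approximation started from $P_nu(a)$. By (F3), we can fix $n$ so that the following hold outside an event of probability $e^{-h}$:

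* $[u-u_n]_{a,a+T}\le e^{-\ell/4}$ for all members $u$;
* replacing $(u,u')$ by $(u_n,u_n')$ changes each stochastic integral in (b) by at most $1$.

Put $\tau_k=2^{-k}\tau$, $\ell_k=8^k\ell$ and $h_k=128^kh$. Choose $J\ge1$ such that the subfamily has at most $e^{C_1h_J}$ members, and let $\mathcal V_J$ consist of the $u_n$.

For $k<J$, let $\mathcal V_k$ be given by Lemma 4, with starting time $a+\tau_k$, admissible triple $(\tau_k,\ell_k,T-\tau_k)$, and fresh auxiliary motions. Every member of every $\mathcal V_{k+1}$ has a tracker in $\mathcal V_k$, in the sense of (5), except with probability
$$\sum_ke^{C_1h_{k+1}-(128C_1+1)h_k}\le2e^{-h}.$$

Let $u$ be good up to $t\ge b$. Put $v_J=u_n$, and let $v_k$ be a tracker of $v_{k+1}$. We claim that
$$[v_{k+1}-v_k]_{a+2\tau_k,t}^2+\mathsf d_{a+2\tau_k,t}(v_k)<e^{-\ell_k/2}. \tag{11}$$
This follows by downward induction. Since $2\tau_{k+1}=\tau_k$, the preceding steps give
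$$[v_{k+1}]_{a+\tau_k,t}\le\tfrac13\sqrt h+3e^{-\ell/4}<\sqrt{h_k},\qquad \mathsf d_{a+\tau_k,t}(v_{k+1})<e^{-\ell_{k+1}/2}=e^{-4\ell_k}.$$
These are the hypotheses of (5), so (11) holds.

In particular $\sup_{[b,t]}|u-v_0|\le3e^{-\ell/4}$. This proves (a).

For (b), let $\mathbf v_k=(v_k,v_k')$ be the chains for $u$ and $u'$. By (11), and because $T\le\ell$ and $\ell$ is large,
$$\|\Phi(\mathbf v_0)\|_{L^2(b,t)}\le2,\qquad \|\Phi(\mathbf v_{k+1})-\Phi(\mathbf v_k)\|_{L^2(b,t)}\le32^{-k}.$$
The choice of a chain depends on the future. However, each fixed element of $\mathcal V_{k+1}^2\times\mathcal V_k^2$ is adapted, and there are at most $e^{4C_1h_{k+1}}$ of them. Apply (F4) to each one, with $y=32^{-2k}$ and $x=C32^{-k}\sqrt{h_k}$. Treat $\mathcal V_0^2$ in the same way, with $y=4$.

The total failure probability is at most $C\sum_ke^{-h_k}$. Since $\sqrt{128}<32$, the resulting bounds sum to at most $C\sqrt h$. ∎

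We now specialize to short windows. Let $\tau\le1$ and $T=6\tau$. Let $N\ge1$ be an integer with $N/\tau\le e^{\ell/16}$, and put $\delta=\tau/N$. For a function $y$ on $[b,t]$, define
$$\Delta(y)^2=\sup_{0\le r\le\min(\delta,t-b)}\ \frac1\tau\int_{b+r}^t|y_s-y_{s-r}|^2\,ds .$$

**Corollary 6.** *Let $\phi$ be an operator-valued function on $H\times H$ that is bounded by $1$ and $e^{\ell/16}$-Lipschitz. Write $\phi_s=\phi(u(s),u'(s))$, and fix $\gamma\ge N^{-1/2}$. With probability at least $1-C(Ne^{-h}+e^{-N})$, for all $t\in[b,a+T]$ and all $u,u'$ good up to $t$,*
$$\Big|\int_b^t\phi\,dW\Big|\le C\ell, \tag{12}$$
$$\Big|\int_r^{r'}\phi\,dW\Big|\le\frac{C\ell}{\sqrt N}\qquad\text{if } b\le r\le r'\le t\text{ and }r'-r\le\delta, \tag{13}$$
$$\Big|\int_b^t\phi\,dW\Big|\le C\big(\gamma\ell+\sqrt{N\tau}\big)\qquad\text{if }\Delta(\phi)\le\gamma . \tag{14}$$

*Proof.* Divide $[b,b+4\tau]$ into $4N$ intervals $J_i$ of length $\delta$. Proposition 5(b), applied to $(4\tau)^{-1/2}\phi$ and to each $\delta^{-1/2}\mathbf 1_{J_i}\phi$, gives (12) and (13).

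For (14), put $\bar\phi_s=\delta^{-1}\int_{\max(b,s-\delta)}^s\phi_r\,dr$. If $\Delta(\phi)\le\gamma$, Jensen's inequality gives
$$\int_b^t|\phi-\bar\phi|^2\le\tau\gamma^2+\delta\le2\tau\gamma^2 .$$
Proposition 5(b), applied to $(\phi-\bar\phi)/(\gamma\sqrt{2\tau})$, bounds $\int(\phi-\bar\phi)\,dW$ by $C\gamma\ell$.

The function $\bar\phi$ has variation at most $2$ on each $J_i$. Integration by parts gives
$$\Big|\int_b^t\bar\phi\,dW\Big|\le3\sum_i\operatorname{osc}_{J_i}W .$$
The variables $\delta^{-1/2}\operatorname{osc}_{J_i}W$ are independent, and by (F4) their exponentials have expectation at most $C$. So the sum is at most $CN\sqrt\delta=C\sqrt{N\tau}$, except with probability $e^{-N}$. ∎

To estimate $\Delta$, suppose that $dy=(f_1+f_2)\,dt+d\mathcal M$ on $[b,t]$. Pair the equation for $y_s-y_{s-r}$ with $y_s-y_{s-r}$, integrate in $s$, and use Young's convolution inequality. This gives the pathwise bound
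$$\Delta(y)^2\le\frac CN\Big(\|y\|_{L^2V}\|f_1\|_{L^2V^*}+\|y\|_{L^\infty H}\|f_2\|_{L^1H}\Big)+C\sup_{|r-r'|\le\delta}|\mathcal M_r-\mathcal M_{r'}|^2 . \tag{15}$$

Suppose that $1+\|f\|_*^2\le\Theta\le h/9$ and $[u]_{a,t}^2\le\Theta$. By (F1), the drift of $u$ has $L^2V^*$ norm at most $C\Theta$. So, on the event where (13) holds for $G/M$,
$$\Delta(u)^2\le C_*(\Theta^{3/2}+\ell^2)/N . \tag{16}$$

We will use the following **dyadic decomposition**. For $s\in[0,1]$, the intervals $[s+3\cdot2^{-j},s+6\cdot2^{-j}]$, $j\ge0$, tile $(s,s+6]$. The $j$-th interval lies in the window $[a+2\tau,a+6\tau]$, where $\tau=2^{-j}$ and $a$ is the least multiple of $\tau$ with $a\ge s$. Only $2^j+1$ values of $a$ occur as $s$ varies.

## 5. Pathwise dissipativity

Put $I(r,t)=\int_r^t(u,G(u)\,dW)$. Itô's formula gives
$$|u(t)|^2+\int_r^t\|u\|^2\le|u(r)|^2+(\|f\|_*^2+M^2)(t-r)+2I(r,t). \tag{17}$$

**Lemma 7.** *If $\varepsilon$ is small enough, there is $\Theta_*\le C\|f\|_*^2+C_*$ with the following property. For each $\Theta\ge\Theta_*$, with probability at least $1-\exp(-\Theta^{1/4})$, every $u\in\mathcal S$ and every $s\in[0,1]$ with $s\ge s_u$ and $|u(s)|^2\le\Theta/4$ satisfy*
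$$[u]_{s,s+6}^2\le\Theta,\qquad |u(s+1)|^2\le\Theta/8, \tag{18}$$
$$|I(s,t)|+\Big|\int_s^tG(u)\,dW\Big|\le C_*\Theta^2(t-s)^{1/5}\qquad(s\le t\le s+6). \tag{19}$$

*Proof.* On the windows of level $j$, take
$$\tau=2^{-j},\qquad \ell=3\sqrt{\Theta\tau}+(j+1)\Theta^{1/4},\qquad N=\lceil\Theta^{3/4}2^{j/2}\rceil .$$
For $\Theta\ge C_*$, these parameters meet the requirements of Corollary 6, and $h\ge\max(9\Theta,2^j\sqrt\Theta)$. We use the corollary a bounded number of times on each window. The total failure probability is at most
$$C\sum_j2^j(Ne^{-h}+e^{-N})\le\exp(-\Theta^{1/4}).$$

Consider first times $t\le s+6$ with $[u]_{s,t}^2\le\Theta$. On a window of level $j$, (16) gives
$$\Delta(u)\le C_*(j+1)\Theta^{3/4}N^{-1/2}.$$
Let $\psi$ be $L$-Lipschitz and bounded by $L\sqrt\Theta$ on the ball of radius $\sqrt\Theta$. Extend it to $H$ by projection onto this ball. Applying (14) to $\psi/(L\sqrt\Theta)$ yields
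$$\Big|\int_b^{t}\psi(u)\,dW\Big|\le C_*L\,\Theta^{7/8}(j+1)^22^{-j/4} \tag{20}$$
for $t$ in the window.

We use (20) for $G$ and $\psi_0$, with $L=C_*$. We also use it for $\psi_1(u)=G(u)^*u-\psi_0(u)$, with $L=C_*\sqrt\Theta$. Summing over the dyadic decomposition gives (19) for the times under consideration.

By (G2), $|\psi_1|\le2\varepsilon\sqrt\Theta$ on the ball. So (12) also bounds the integral of $\psi_1$ over a window by $C\varepsilon\sqrt\Theta\,\ell$. For $\psi_1$, use this bound when $j\le4\log_2\Theta$, and use (20) for larger $j$. For $\psi_0$, use (20) throughout. We obtain
$$|I(s,t)|\le C\varepsilon\Theta+C_*\Theta^{7/8}.$$

We now fix $\varepsilon$ so that also $C\varepsilon\le1/200$. We then choose $\Theta_*$ so large that
$$|I(s,t)|\le\Theta/100,\qquad 6(\|f\|_*^2+M^2)\le\Theta/100 .$$
By (17), $|u(t)|^2+\int_s^t\|u\|^2\le0.28\,\Theta$. Hence $[u]_{s,t}^2\le0.56\,\Theta$. By continuity in $t$, these bounds hold on all of $[s,s+6]$.

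Finally, (F1) gives a time $r\in[s,s+1]$ with $|u(r)|^2\le0.02\,\Theta$. Applying (17) from $r$ gives $|u(s+1)|^2\le0.07\,\Theta$. ∎

Let $\Theta_0(\omega)$ be the least power of two, at least $\Theta_*$, from which onwards the events of Lemma 7 hold for all powers of two. Then $\mathbb E\Theta_0\le C\Theta_*$. Put
$$\Theta_k=\Theta_0\circ\theta_k,\qquad R(t)=2\sum_{k\ge0}2^{-k}\Theta_{\lfloor t\rfloor-k}.$$
The ergodic theorem gives, almost surely,
$$R(t)=o(|t|)\ \text{ as }|t|\to\infty,\qquad \sum_{|k|\le n}R(k)\le C\Theta_*n\ \text{ for all large }n. \tag{21}$$

Given $u\in\mathcal S$ and $s\ge s_u$, let $x_0$ be the least power of two that is at least $\max(4|u(s)|^2,\Theta_{\lfloor s\rfloor})$. Put $x_{i+1}=\max(x_i/2,\Theta_{\lfloor s\rfloor+i+1})$. By (18) and induction, $|u(s+i)|^2\le x_i/4$ and $[u]_{s+i,s+i+6}^2\le x_i$. Hence, almost surely,
$$[u]_{t,t+1}^2\le16\cdot2^{s-t}|u(s)|^2+R(t)\qquad\text{for all }u\in\mathcal S\text{ and }t\ge s\ge s_u . \tag{22}$$
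This plays the role of the deterministic energy inequality in [V].

Next apply Proposition 5(a) and the Borel–Cantelli lemma, with rational $a,\tau,T$ and integers $\ell\to\infty$. Together with (22), this gives the following almost sure compactness property.

**(C)** *Let $u_i\in\mathcal S$ start at times $s_i\le a$, with $\sup_i2^{s_i}|u_i(s_i)|^2<\infty$. Then $(u_i)$ is precompact for locally uniform convergence in $H$ on $(a,\infty)$.*

## 6. Proof of Theorem 1

Each pathwise assertion below is proved almost surely for all time origins at once. The set $\Omega_0$ on which they hold for all time origins is therefore shift-invariant and of full measure.

### Existence of trajectories

Let $u_i\in\mathcal S$ start at times $s_i\to s$ from points $x_i\to x$. By (1) and (17)–(19), uniformly in $i$,
$$\|u_i(t)-x_i\|_*=O((t-s_i)^{1/5}),\qquad |u_i(t)|^2\le|x_i|^2+O((t-s_i)^{1/5}).$$
The $x_i$ lie in a compact set, and
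$$|u_i(t)-x_i|^2=|u_i(t)|^2-|x_i|^2-2(u_i(t)-x_i,x_i).$$
So the $u_i$ are equicontinuous in $H$ at their starting times. By (C), the sequence $u_i(s_i+\cdot)$ is precompact in $\mathcal C$. By Lemma 3,
$$\Gamma\ni(s,u)\mapsto(s,u(0))\in\mathbb R\times H\quad\text{is onto and proper.} \tag{23}$$
This proves part 1.

### The attractor

Let $\mathcal K(\omega)$ be the set of $u\in C(\mathbb R;H)$ such that $|u|$ is tempered and $u|_{[s,\infty)}\in\mathcal H_s(\omega)$ for every $s$. Define
$$\mathcal A(\omega)=\{u(0):u\in\mathcal K(\omega)\}.$$
Then $\mathcal A(\theta_t\omega)=\{u(t):u\in\mathcal K(\omega)\}$ for all $t$ and $\omega$.

Let $u_i\in\mathcal H_{s_i}$, with $s_i\to-\infty$ and $2^{s_i}|u_i(s_i)|^2\to0$. Approximate the $u_i$ by members of $\mathcal S$ and apply (C). A subsequence converges locally uniformly on $\mathbb R$ to some $u$. By (22), $|u(t)|^2\le R(t)$ for all $t$. By Lemma 3 and the closedness of $\Gamma$, all restrictions of $u$ are trajectories. So $u\in\mathcal K$.

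This shows that $\mathcal A$ is nonempty and, by contradiction, that it has the attraction property. Applied to restrictions of elements of $\mathcal K$, it shows that $\mathcal K$ is compact and that $|u(t)|^2\le R(t)$ on $\mathcal K$. Thus $\mathcal A$ is compact and tempered.

If $u\in\mathcal K$, any closed attracting set contains $u(0)$, as one sees by taking $r(s)=|u(s)|$. This proves part 2.

By (21) and Lemma 3, we also have the following description.

**(K)** *The elements of $\mathcal K$ are exactly the locally uniform limits of sequences $u_i\in\mathcal S$ whose starting times satisfy $s_i\to-\infty$ and $|u_i(s_i)|\le|s_i|$.*

Consequently
$$\operatorname{dist}(x,\mathcal A)=\lim_{i\to\infty}\inf\{|x-u(0)|:u\in\mathcal S,\ s_u\le-i,\ |u(s_u)|\le|s_u|\},$$
which is $\mathcal F_0$-measurable.

### The flow on the attractor

For $u,u'\in\mathcal S$ and $0<\eta<1$, put
$$w=u-u',\qquad \varrho=(|w|^2+\eta^2)^{1/2},\qquad y=w/\varrho,\qquad g=(G(u)-G(u'))/\varrho .$$
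As functions of $(u,u')$, both $y$ and $g/\lambda$ are bounded by $1$ and $C/\eta$-Lipschitz. Itô's formula and (F1) give
$$\log\varrho(t)+\tfrac12\int_r^t\|y\|^2\le\log\varrho(r)+C_*\int_r^t(1+\|u'\|^2)+\int_r^t(y,g\,dW). \tag{24}$$

Apply Proposition 5(b) with a large fixed $\tau$ and
$$a\in\mathbb Z,\qquad T=2\tau+2,\qquad \eta=e^{-\ell/20},\qquad \Phi=(y,g\,\cdot)/(2\lambda).$$
It bounds the last term of (24) by $C\lambda\ell/\sqrt\tau$. We choose $\tau$ so that this is at most $\ell/40$.

By Borel–Cantelli, the following holds almost surely, for every $a$ and $\Theta$ and all large integers $\ell$. If $[u]_{a,a+T}^2$ and $[u']_{a,a+T}^2$ are at most $\Theta$, then
$$|w(t)|\le C_\Theta\,e^{\ell/40}\big(|w(r)|+e^{-\ell/20}\big)\qquad(b\le r\le t\le b+2).$$
By (K) and (22), this passes to pairs in $\mathcal K$. Optimizing in $\ell$ gives
$$|w(t)|\le C(\omega,a)\,|w(r)|^{1/2}.$$
Iterating, we see that $\varphi(t,\omega):u(0)\mapsto u(t)$, for $u\in\mathcal K(\omega)$, is well defined and Hölder continuous. It is onto and is a cocycle, by the definition of $\mathcal K$.

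Let $\xi\in\mathcal A$ be $\mathcal F_0$-measurable. Enumerate $\mathcal S$, and let $u_i$ be the first member with
$$s_u\le-i,\qquad |u(s_u)|\le|s_u|,\qquad |u(0)-\xi|<1/i .$$
This choice is $\mathcal F_0$-measurable, so $u_i$ is an Itô solution on $[0,\infty)$. By (F3), it converges in probability to the solution started from $\xi$. By (C) and (K), it converges almost surely to $\varphi(\cdot)\xi$. This proves part 3.

### Dimension

For large integers $n$, apply Proposition 5(a) with
$$a=-3n,\qquad \tau=n,\qquad T=4n,\qquad h=h_0n,\qquad \ell=\sqrt{h_0}\,n,$$
where $h_0=C\Theta_*+25c_*^2$. These parameters are admissible. By (21) and (22), the approximants in (K) are eventually good up to time $n$.

By Borel–Cantelli, for all large $n$ the set $\mathcal K|_{[-n,n]}$ is covered by $e^{C_1h_0n}$ closed balls of radius $6e^{-\sqrt{h_0}\,n/4}$. Hence, for every $t$,
$$\dim_B\mathcal A(\theta_t\omega)\le4C_1\sqrt{h_0}\le C\|f\|_*+C_* .$$
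This proves part 4. ∎

## 7. Proof of Theorem 2

We must control the stochastic integral in (24) down to the starting time.

Fix an integer $\Theta\ge1+\|f\|_*^2$. The constants $C_\Theta$ below are deterministic and may depend on $G$. For a large integer $k$, put $\eta=e^{-k}$. On the dyadic windows of level $j$, take
$$\tau=2^{-j},\qquad \ell=100(k+j),\qquad N=\lceil\ell^22^{j/2}\rceil .$$
The requirements of Corollary 6 hold, with $h\ge9\Theta$ and $C/\eta\le e^{\ell/16}$. The failure probabilities are summable over all windows and all $k$. So, almost surely, the following applications of the corollary are valid for all large $k$.

Let $u,u'\in\mathcal S$ be defined at a time $s\in[0,1]$, and suppose that $[u]_{s,t}^2$ and $[u']_{s,t}^2$ are at most $\Theta$. We work on each window up to time $t$. By (12) and (24),
$$\int\|y\|^2\le C_\Theta\ell .$$
Itô's formula gives
$$dy=(f_1+f_2)\,dt+(I-y\otimes y)g\,dW,$$
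where
$$f_1=-Ay-B(u,y)-B(y,u'),\qquad |f_2|\le|\langle f_1,y\rangle|+C\lambda^2 .$$
By (F1), $\|f_1\|_{L^2V^*}\le C_\Theta\sqrt\ell$ and $\|f_2\|_{L^1H}\le C_\Theta\ell$. So (13), (15) and (16) yield
$$\Delta(y)^2+\Delta(u)^2+\Delta(u')^2\le C_\Theta\ell^2/N\le C_\Theta2^{-j/2}.$$

We now use differentiability:
$$g=\int_0^1DG(u'+rw)\,y\,dr .$$
Thus $\phi=(y,g\,\cdot)/\lambda$ is an $\alpha$-Hölder function of $(u,u',y)$ on bounded sets, uniformly in $\eta$. By Hölder's inequality,
$$\Delta(\phi)\le C_\Theta2^{-\alpha j/4}.$$
By (14), the stochastic integral in (24) over the $j$-th dyadic interval is at most $C_\Theta(k+j)2^{-\alpha j/4}$.

Choose $j_0=j_0(\Theta)$ so that the sum of these bounds over $j\ge j_0$ is at most $k/2$ for every $k\ge1$. Then (24) gives
$$|w(t)|\le C_\Theta\,e^{k/2}\big(|w(s)|+e^{-k}\big)\qquad(0\le t-s\le6\cdot2^{-j_0}). \tag{25}$$
By stationarity, the same holds almost surely for $s$ in each interval $[i,i+1]$, $i\in\mathbb Z$, for every $\Theta$ and all large $k$.

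Take two trajectories with the same starting time and the same initial value. Approximate them by members of $\mathcal S$. By (22), the approximants have uniformly bounded energy. Apply (25) at the later of their two starting times, pass to the limit, and let $k\to\infty$. The two trajectories agree for a positive time. By continuity and the restriction property in Lemma 3, they agree forever.

The map (23) is therefore a proper continuous bijection, hence a homeomorphism. Let $\varphi(t,\omega)x$ be the value at time $t$ of the trajectory starting from $x$ at time $0$. This map has the following properties.

* It is continuous in $(t,x)$.
* It is measurable in $\omega$, because by Fubini's theorem $\{\omega:\Gamma(\omega)\cap O\ne\emptyset\}$ is measurable for every open set $O$.
* It is a version of the Itô solution, by Lemma 3.

Uniqueness, the restriction property and the exact shift covariance of $\mathcal H_s$ give
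$$\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega)$$
for all $s,t\ge0$, on a shift-invariant set of full measure. By Theorem 1, $\mathcal A$ is compact, measurable and strictly invariant, and it attracts every tempered family of sets. So it is the global random attractor of $\varphi$. ∎
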